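\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\RSym}{\mathrm{RSym}}
\newcommand{\PSym}{\mathrm{PSym}}

\title{An Elementary Proof of the Noether Theorem\\
for Non-Lagrangian Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Noether theorem of Kaparulin, Lyakhovich and Sharapov is derived
from the product rule for the variational derivative. The proof needs
no regularity assumption, generating sets, cochain complexes or Cartan
calculus.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives an elementary proof of the Noether theorem for field
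equations endowed with a Lagrange anchor.

The Lagrange anchor was introduced in \cite{KazLS} as a means of
quantizing equations $T=0$ that have no action. Kaparulin, Lyakhovich
and Sharapov \cite[Props.~4.1, 5.1, 5.2]{KLS} then showed that an
anchor $V$ maps the characteristics of conservation laws to proper
rigid symmetries, and that this map is onto if $V$ is weakly
transitive. Their argument is brief once its framework is in place,
and the framework has two parts. To define the map, they choose
complete sets of generators for the gauge symmetries and the Noether
identities, arrange them in two complexes, and extend $V$ to a cochain
map. To describe its image, they use the regularity of the equations
to extend $V$ to a derivation $\dd_\E$ of an exterior algebra. The
Cartan calculus of $\dd_\E$ is set up in finite dimensions and
transferred to fields by analogy.

Parts of the theorem have other proofs. The map was recovered from
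local BRST cohomology in \cite{KLS-BRST}. That characteristics go to
symmetries is shown in one line in \cite{KLS-BW}, by means of the
structure functions of the anchor. For normal equations it had been
noticed in \cite{KKVV}, where anchors appear as variational bivectors.
The closest predecessor of the present proof is Kaparulin's operator
computation \cite[Sec.~3]{Kap}. It treats linear equations with
constant coefficients and characteristics linear in the fields, and
its converse part assumes an injective anchor. The proof in \cite{KLS}
is the only one we know that covers the whole statement.

To see how the framework can be avoided, take any multiplier $\Psi$ for
the equations and form the single density $f=\langle\Psi,T\rangle$. Let
$\dd f$ be its variational derivative and let $\approx$ denote equality
on solutions. We have the evident implications
\begin{equation}\label{chain}
  \dd f=0\quad\Longrightarrow\quad V^\ast\dd f=0
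  \quad\Longrightarrow\quad V^\ast\dd f\approx 0\,.
\end{equation}
The first condition says that $\Psi$ defines a conservation law. The
second is the definition of a proper symmetry. By the product rule, the
third says exactly that $V(\Psi)$ is a symmetry. The direct theorem is
thus the chain (\ref{chain}), and the converse reverses its first
arrow.

The ingredients of this argument are known. The product rule is the
standard tool for studying characteristics \cite{Olv}, and the use of
commutators in the converse comes from \cite{KLS}. Our contribution is
to show that they suffice for arbitrary nonlinear and gauge systems.
Both parts of the framework disappear, together with the hypotheses
needed to build them.

Theorem~\ref{main} below is the full statement. One point of its
original wording needs care. In \cite[Prop.~5.2]{KLS} surjectivity is
asserted whenever the equivalence class of the anchor contains a weakly
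transitive member. We prove this with proper symmetries defined by that
member, and show by an example that it is false if they are defined by
an arbitrary one. In Sec.~\ref{bracket} we also reprove and sharpen the
result of \cite{KLS} on Lie brackets.

\section{Classical fields}

As in \cite{KLS}, fields are smooth maps $\varphi:U\to\mathbb{R}^m$ on a
contractible domain $U\subset\mathbb{R}^n$. They form the space $M$. A
\textit{local function} is a smooth function of $x\in U$ and of
finitely many derivatives $\varphi^i_\alpha$ of the fields at $x$. We
write $D_\mu$ for the total derivatives, and $f\doteq g$ if
$f-g=D_\mu j^\mu$ with local $j^\mu$.

A \textit{section} of a bundle $\E$ over $M$ is a column of local
functions of a fixed length. Sections of $\E$ and of its dual $\E^\ast$
pair to the local function $\langle A,B\rangle=\sum_a A^aB_a$. A
\textit{homomorphism} is a matrix operator
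$H=\sum_\alpha H^\alpha D_\alpha$ of finite order with local
coefficients. Its transpose
$H^\ast=\sum_\alpha(-D)_\alpha\circ(H^\alpha)^{t}$ satisfies
$\langle HA,B\rangle\doteq\langle A,H^\ast B\rangle$.

A \textit{vector field} $X$ is a section of $TM$, that is, a column of
length $m$. It acts on local functions by the derivation
$$
  X\cdot f=\sum_{i,\alpha}(D_\alpha X^i)\,
  \frac{\partial f}{\partial\varphi^i_\alpha}\,,
$$
which commutes with the $D_\mu$. The commutator of two such derivations
is given by the vector field $[X,Y]=X\cdot Y-Y\cdot X$. The
\textit{linearization} of a section $A$ is the homomorphism
$\ell_A(X)=X\cdot A$, and the variational derivative of a local
function is $\dd f=\ell_f^\ast(1)$.

We use three textbook facts \cite[Chs.~4, 5]{Olv}:
\begin{gather}
  X\cdot f\doteq\langle X,\dd f\rangle\,,\label{var}\\
  \dd\langle A,B\rangle=\ell_B^\ast(A)+\ell_A^\ast(B)\,,\label{prod}\\
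  \dd f=0\quad\Longleftrightarrow\quad f\doteq 0\,.\label{null}
\end{gather}
The first is integration by parts. The second, the product rule, is the
transpose of the Leibniz rule
$X\cdot\langle A,B\rangle=\langle A,\ell_BX\rangle+\langle B,\ell_AX\rangle$.
The nontrivial half of the third follows from
$f(\varphi)-f(0)\doteq\int_0^1\langle\varphi,\dd f(s\varphi)\rangle\,ds$,
because a function of $x$ alone is a divergence on $U$.

A section has \textit{compact support} if it vanishes, for all
$\varphi$, outside a fixed compact subset of $U$. When such a section
is integrated by parts over $U$, no boundary term arises.

\section{Symmetries, identities and conservation laws}

This section recalls the terminology of \cite{KLS}. The field equations
are $T=0$, where $T$ is a section of some bundle $\E$, and we put
$J=\ell_T$. For sections, $A\approx B$ means that $A(\varphi)=B(\varphi)$
for every solution $\varphi$. For homomorphisms it means the same for
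their coefficients. Every homomorphism takes sections $A\approx0$ to
sections $HA\approx0$.

A vector field $X$ is a \textit{symmetry} if $JX\approx0$. It is
\textit{trivial} if $X\approx0$. It is a \textit{gauge symmetry} if
$X=R(\varepsilon)$ for some homomorphism $R$ all of whose values are
symmetries. The space $\RSym(T)$ of \textit{rigid symmetries} is the
quotient of all symmetries by the trivial and gauge ones.

A section $\Psi$ of $\E^\ast$ is an \textit{identity} if
$\langle\Psi,T\rangle\doteq0$. In that case
$\langle\Psi,T\rangle=D_\mu j^\mu$, and $j$ is a conserved current. An
identity is \textit{trivial} if $\Psi\approx0$. It is a \textit{Noether
identity} if $\Psi=Z(\xi)$ for some homomorphism $Z$ all of whose
values are identities. The space $\Char(T)$ of \textit{characteristics}
is the quotient of all identities by the trivial and Noether ones.

\vspace{3mm}\noindent\textbf{Example}. Take one field $x(t)$ on
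$U=\mathbb{R}$ and $T=\dot x$. Then $J=D$ and $J^\ast=-D$. Suppose all
values of $R$ are symmetries, and let $\varepsilon(t)$ have compact
support. On any solution, $R(\varepsilon)$ is constant in $t$ and has
compact support, so it vanishes. Hence $R\approx0$, and all gauge
symmetries are trivial. The translation $X=1$ is therefore a nonzero
element of $\RSym(T)$.

\section{The Lagrange anchor and proper symmetries}

\begin{defn}
A homomorphism $V:\E^\ast\to TM$ is a Lagrange anchor if
$JV\approx V^\ast J^\ast$. Anchors $V$ and $V'$ are equivalent if
\begin{equation}\label{equiv}
  V'-V\approx GJ^\ast+RK
\end{equation}
for some homomorphisms $G,K,R$, where all values of $R$ are symmetries.
\end{defn}

Anchors that are homotopic in the sense of \cite[Sec.~4]{KLS} satisfy
(\ref{equiv}).

\begin{defn}\label{proper}
A section $\Psi$ of $\E^\ast$ generates a proper symmetry $V(\Psi)$ if
$V^\ast\dd\langle\Psi,T\rangle=0$.
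\end{defn}

This is the condition $L_\Psi T=0$ of \cite{KLS} written out. Indeed,
$L_\Psi T$ is defined there as
$i_\Psi\dd_\E T+\dd_\E\langle\Psi,T\rangle$. The first term is zero by
an axiom, and $\dd_\E$ acts on functionals as $V^\ast\dd$.

\begin{defn}\label{wt}
Let $\mathfrak{g}_V$ be the Lie algebra generated by the vector fields
$V(\Phi)$ with $\Phi$ of compact support. The anchor is weakly
transitive if, for each $\varphi\in M$, the values $X(\varphi)$ with
$X\in\mathfrak{g}_V$ are dense in the space
$C^\infty_c(U,\mathbb{R}^m)$ of variations of $\varphi$.
\end{defn}

This includes the case where the involutive closure of $\mathrm{Im}\,V$
is the whole tangent space at each point. A second way of reading the
definition in \cite{KLS} is treated after the proof.

\begin{thm}\label{main}
Let $V$ be a Lagrange anchor.
\begin{enumerate}
\item[(i)] Every identity generates a proper symmetry, and every proper
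symmetry is a symmetry.
\item[(ii)] The anchor takes trivial identities to trivial symmetries
and Noether identities to gauge symmetries. It therefore induces a
linear map
$$
  H(V):\Char(T)\to\PSym_V(T)\subset\RSym(T)\,,
$$
where $\PSym_V(T)$ consists of the classes of proper symmetries.
Equivalent anchors induce the same map into $\RSym(T)$.
\item[(iii)] If $V$ is weakly transitive, then every generator of a
proper symmetry is an identity, and $H(V)$ is onto $\PSym_V(T)$. More
generally, if $V$ is equivalent to a weakly transitive anchor $V'$,
then the image of $H(V)$ is $\PSym_{V'}(T)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $f=\langle\Psi,T\rangle$. The product rule gives
$\dd f=J^\ast\Psi+\ell_\Psi^\ast T$, so that
\begin{equation}\label{key}
  \dd f\approx J^\ast\Psi\,,\qquad V^\ast\dd f\approx JV\Psi\,.
\end{equation}

(i) By (\ref{null}), Definition~\ref{proper} and (\ref{key}), the three
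conditions in (\ref{chain}) say that $\Psi$ is an identity, that it
generates a proper symmetry, and that $V\Psi$ is a symmetry.

(ii) If $\Psi\approx0$, then $V\Psi\approx0$. If all values of $Z$ are
identities, then all values of $VZ$ are symmetries by (i), so $VZ(\xi)$
is a gauge symmetry. For an identity, (\ref{key}) gives
$J^\ast\Psi\approx0$. Then (\ref{equiv}) gives
$V'\Psi-V\Psi\approx R(K\Psi)$, which is zero in $\RSym(T)$.

(iii) Let $V^\ast\dd f=0$. Consider the compactly supported vector
fields $X$ for which
$$
  \int_U X\cdot f=\int_U\langle X,\dd f\rangle
$$
vanishes at every $\varphi$. They include each $V(\Phi)$ with $\Phi$ of
compact support, since
$\int\langle V\Phi,\dd f\rangle=\int\langle\Phi,V^\ast\dd f\rangle=0$.
They are closed under commutators, since
$\int[X,Y]\cdot f=\int X\cdot(Y\cdot f)-\int Y\cdot(X\cdot f)$ and each
term is a directional derivative of the zero functional. So they
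include $\mathfrak{g}_V$. By density $\dd f=0$, and $\Psi$ is an
identity. The last assertion follows because $H(V)=H(V')$.
\end{proof}

\noindent\textbf{Remark}. Weak transitivity can also be read at the
level of sections: every vector field is a finite sum of iterated
commutators of fields $V(\Phi)$, with no condition on supports. Part
(iii) holds for this reading too. The fields with $X\cdot f\doteq0$
form a Lie algebra containing all $V(\Phi)$, so
$\langle X,\dd f\rangle\doteq0$ for every $X$. Fix $\varphi_0\in M$ and
take $X=\varphi-\varphi_0$. Then (\ref{prod}) and (\ref{null}) give
$0=\dd f+\ell_{\dd f}^\ast(X)$. The last term vanishes at $\varphi_0$,
so $\dd f(\varphi_0)=0$.

\vspace{3mm}\noindent\textbf{Example} (continuation). We show that
$\PSym_{V'}(T)$ cannot be replaced by $\PSym_V(T)$ in the last sentence
of the theorem. For $T=\dot x$ consider
$$
  V=D\,,\qquad V'=D+t\dot x\,.
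$$
We have $JV=D^2=V^\ast J^\ast$ and $V'\approx V$, so these are
equivalent anchors.

Since $V=-J^\ast$, it takes every identity to a trivial symmetry by
(\ref{key}). Thus $H(V)=0$. On the other hand,
$\dd\langle t,\dot x\rangle=-1$ is annihilated by $V^\ast=-D$. So
$\Psi=t$ generates the proper symmetry $V(t)=1$, and $H(V)$ is not onto
$\PSym_V(T)$.

Nevertheless, $V'$ is weakly transitive. For test functions $a(t)$,
$b(t)$ put $W=W(a,b)=b\dot a-a\dot b$. Then
$$
  [V'a,V'b]=t\big(b\,DV'a-a\,DV'b\big)=t\,V'(W)=V'(tW)-W\,,
$$
so $W(a,b)\in\mathfrak{g}_{V'}$. If $\chi$ is a test function equal to
$1$ near the support of $a$, then $W(ta,\chi)-W(a,t\chi)=2a$. Hence
$\mathfrak{g}_{V'}$ contains every test function. The same computation
applies to the reading in the Remark, with $\chi=1$ and $a$ an
arbitrary local function. The commutator then acquires only an extra
term in the image of $V'$.

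\section{The bracket of proper symmetries}\label{bracket}

Theorem~\ref{main} does not depend on this section. Here we recover the
supplement to it, \cite[Prop.~5.3]{KLS}, again without Cartan calculus.
We now assume, as in \cite{KLS}, that the equations are regular, so
that every section $A\approx0$ has the form $H(T)$.

A \textit{Lagrange structure} is an anchor $V$ together with a
skew-symmetric bidifferential operator $C$ such that
\begin{equation}\label{LS}
  \langle\Phi,JV\Psi\rangle-\langle\Psi,JV\Phi\rangle
  \doteq\langle C(\Psi,\Phi),T\rangle
\end{equation}
for all sections $\Psi,\Phi$ of $\E^\ast$. This is the axiom
$\dd_\E T=0$ written out, with the sign of $C$ chosen as in
\cite{KLS-BW}. The associated bracket is
$$
  [\Psi,\Phi]=V(\Psi)\cdot\Phi-V(\Phi)\cdot\Psi+C(\Psi,\Phi)\,.
$$
The structure is \textit{integrable} if it is a Lie algebroid, meaning
that the bracket obeys the Jacobi identity and
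$V[\Psi,\Phi]=[V\Psi,V\Phi]$. These two conditions are the explicit
form of $\dd_\E^2=0$, see \cite{KLS,KLS-BW}.

\begin{prop}\label{lie}
For any Lagrange structure the following hold.
\begin{enumerate}
\item[(i)] The bracket of two generators of proper symmetries is an
identity. In particular, both the generators and the identities are
closed under the bracket.
\item[(ii)] The trivial and Noether identities span an ideal in the
space of identities.
\item[(iii)] If the structure is integrable, then the identities,
$\Char(T)$ and $\PSym_V(T)$ are Lie algebras, and $H(V)$ is a Lie
algebra homomorphism. Its image contains $[\PSym_V(T),\PSym_V(T)]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By the Leibniz rule, (\ref{LS}) is the same as
$$
  \langle[\Psi,\Phi],T\rangle\doteq
  V(\Psi)\cdot\langle\Phi,T\rangle-V(\Phi)\cdot\langle\Psi,T\rangle\,.
$$
By (\ref{var}) the right hand side is
$\langle\Psi,V^\ast\dd\langle\Phi,T\rangle\rangle
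-\langle\Phi,V^\ast\dd\langle\Psi,T\rangle\rangle$ up to a divergence.
Both terms vanish for generators of proper symmetries.

(ii) Fix an identity $\Psi$ and put $X=V\Psi$, which is a symmetry.
Then $[\Psi,\Phi]=X\cdot\Phi+B\Phi$ with the homomorphism
$B=C(\Psi,\,\cdot\,)-\ell_\Psi V$. Below, $X$ acts on a homomorphism
through its coefficients. If $\Phi=H(T)$, then $B\Phi\approx0$ and
$X\cdot\Phi=(X\cdot H)(T)+H(JX)\approx0$. If $\Phi=Z(\xi)$ is a Noether
identity, then
$$
  [\Psi,Z(\xi)]=Z(X\cdot\xi)+Z'(\xi)\,,\qquad Z'=X\cdot Z+BZ\,.
$$
For every $\xi$, the left hand side and $Z(X\cdot\xi)$ are identities,
hence so is $Z'(\xi)$. Both terms on the right are therefore Noether
identities.

(iii) Symmetries are closed under commutators, because
$J[X,Y]=X\cdot JY-Y\cdot JX\approx0$. The argument of (ii), with
$B=-\ell_X$, shows that the trivial and gauge symmetries span an ideal.
So $\RSym(T)$ is a Lie algebra. By (i), (ii) and the Jacobi identity,
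so are the space of identities and $\Char(T)$. The remaining assertions
follow from $[V\Psi,V\Phi]=V[\Psi,\Phi]$ and (i).
\end{proof}

In \cite{KLS} the bracket of two generators of proper symmetries is
shown to be such a generator again. Part (i) is stronger, and we have
not found it in the literature. It resembles the classical fact that
two symplectic vector fields have a Hamiltonian commutator, and the
construction of characteristics from a symmetry and an adjoint symmetry
in \cite[Thm.~3.1]{Anco}.

\section{Conclusion}

The Noether theorem for a Lagrange anchor compares three conditions on
the variational derivative of one density, $\langle\Psi,T\rangle$. The
only computation that involves the defining property of the anchor is
(\ref{key}). Regularity and the structure operator $C$ are needed only
when brackets are introduced.

For an integrable structure, Proposition~\ref{lie} also limits how far
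the converse theorem can fail without transitivity. The image of $H(V)$
is an ideal of $\PSym_V(T)$ with abelian quotient. In particular, every
Lie algebra of proper symmetries that equals its own derived algebra
comes from conservation laws.

\end{document}
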